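\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bG}{\mathbf{G}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\Z}{\mathbb{Z}}

\title{Minimum degree forcing triples for rainbow triangles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Falgas-Ravry, Markstr\"om and R\"aty proved that if graphs $G_1,G_2,G_3$ on the same $n$ vertices have positive minimum degrees, span no rainbow triangle and satisfy $\delta(G_1)>(1-\frac1r)n$, then $\delta(G_2)+\delta(G_3)\le \frac{2n}{r+1}$. They asked for the set of all triples of minimum degree conditions that force a rainbow triangle. We characterise this set by giving a complete family of extremal constructions. These are encoded by weighted graphs on at most $n/\min_j\delta(G_j)$ vertices. We also answer their question of whether the bound $\frac{2n}{r+1}$ drops once $\delta(G_2)>\frac{n}{r+1}$. It does, and the optimal bound is $\frac{5n}{8}$ for $r=2$, $\frac{3n}{7}$ for $r=3$ and $\frac{(3r-4)n}{2r(r-1)}$ for $r\ge4$. Finally, the stability version of their theorem that they anticipated holds for $r\geq 3$ and fails for $r=2$.
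\end{abstract}

\noindent{\small\textbf{Keywords:} extremal graph theory, rainbow triangles, Gallai colouring templates, minimum degree, stability}

\section{Introduction}
By Mantel's theorem~\cite{Mantel}, an $n$-vertex graph with no triangle has at most $n^2/4$ edges, and so has a vertex of degree at most $n/2$. In the rainbow form of the problem, the three sides of the triangle must come from three prescribed graphs. Edge counts and minimum degrees then lead to different questions, and this paper is about the second of them. We first fix the terminology.

\begin{definition}[Templates]
A \emph{(colouring) template} on a set $V$ is a triple $\bG=(G_1,G_2,G_3)$ of graphs on $V$, which may share edges. Edges of $G_j$ are said to have \emph{colour} $j$. A \emph{rainbow triangle} consists of vertices $x,y,z$ with $xy\in G_1$, $yz\in G_2$ and $zx\in G_3$. A template without one is called \emph{Gallai}.
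\end{definition}

\begin{definition}[Forcing triples]
A triple of reals $\delta_1\ge\delta_2\ge\delta_3\ge0$ is \emph{forcing} if, for all large $n$, no $n$-vertex Gallai template satisfies $\delta(G_j)>\delta_jn$ for $j=1,2,3$.
\end{definition}

Aharoni, DeVos, Gonz\'alez Hermosillo de la Maza, Montejano and \v{S}\'amal~\cite{ADGMS} found the least common edge density that forces a rainbow triangle. Falgas-Ravry, Markstr\"om and R\"aty~\cite{FMRdensity} solved the problem for three arbitrary densities. In a second paper they turned to minimum degrees and proved the following.

\begin{theorem}[{\cite[Theorem 1.4]{FMR}}]\label{thm:FMR}
Let $r\in\mathbb N$. Every $n$-vertex Gallai template with $\delta(G_1)>(1-\frac1r)n$ and $\delta(G_2)\ge\delta(G_3)>0$ has $\delta(G_2)+\delta(G_3)\le\frac{2n}{r+1}$.
\end{theorem}

\noindent This is asymptotically tight when $\delta(G_2)$ and $\delta(G_3)$ are both close to $\frac n{r+1}$. Its authors posed the problem of determining all forcing triples~\cite[Problem 3.1]{FMR}. They also asked whether the bound improves by a constant factor when $r\geq2$ and $\delta(G_2)>\frac n{r+1}$, and if so by what factor~\cite[Question 3.2]{FMR}.

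The other closely related work is that of Chudnovsky, Hompe, Scott, Seymour and Spirkl~\cite{CHSSS} on a tripartite analogue. Applied to three copies of $V$, their result~\cite[4.2]{CHSSS} gives $\delta(G_2)+r\delta(G_3)\le n$ under the hypotheses of Theorem~\ref{thm:FMR}. This still allows $\delta(G_2)+\delta(G_3)$ to approach $\frac{2n}{r+1}$ while $\delta(G_2)>\frac n{r+1}$. We know of no later progress on either question.

We answer both. The extremal templates are described by the following objects.

\begin{definition}[Blueprints]\label{def:blueprint}
A \emph{blueprint} $\bB$ consists of a finite graph $F$, with loops allowed, positive vertex weights $w$ of total $1$, and a possibly empty set of \emph{links}. A link is a non-edge $pq$ of $F$, possibly with $p=q$, labelled by integers $(i,m)$ with $1\le i\le m-2$. Each vertex lies in at most one link.

Let $d(p)$ be the total weight of the neighbours of $p$ in $F$. Define $(d_1(p),d_2(p),d_3(p))$ to be
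\[
\begin{cases}
\bigl(1-d(p),\ d(p),\ w(p)\bigr)&\text{if $p$ is in no link,}\\[3pt]
\bigl(1-d(p)-\frac{i+1}{m}w(q),\ d(p)+\frac im w(q),\ \frac2m w(p)\bigr)&\text{if $pq$ is a link with label $(i,m)$,}
\end{cases}
\]
and put $\delta_j(\bB):=\min_p d_j(p)$.
\end{definition}

\noindent A blueprint without links encodes a simple template. Blow up the vertices of $F$ according to their weights, let $G_2$ be the resulting graph and $G_1$ its complement, and let $G_3$ be the union of the cliques on the parts. A link stands for a pattern of intervals in $\Z_m$; see Construction~\ref{con:realise}. Our main result says that no other constructions are needed.

\begin{theorem}\label{thm:main}
\begin{enumerate}[(i)]
\item For every blueprint $\bB$ and every $n$, there is an $n$-vertex Gallai template with $\delta(G_j)\ge\delta_j(\bB)n-O_{\bB}(1)$ for $j=1,2,3$.
\item For every $n$-vertex Gallai template with $\delta(G_1)\ge\delta(G_2)\ge\delta(G_3)>0$, there is a blueprint $\bB$ with $\delta_j(\bB)\ge\delta(G_j)/n$ for $j=1,2,3$. If $\delta(G_1)\ge\frac{2n}3$, then $\bB$ can be chosen without links.
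\end{enumerate}
Consequently, $(\delta_1,\delta_2,\delta_3)$ is forcing if and only if no blueprint has $\delta_j(\bB)>\delta_j$ for $j=1,2,3$.
\end{theorem}

A blueprint with $\delta_3(\bB)\geq\varepsilon$ has at most $1/\varepsilon$ vertices, and its labels have $m\le2/\varepsilon$. So a finite, explicit list of linear programmes decides whether a triple with $\delta_3>0$ is forcing. This is a characterisation rather than a closed formula. Proposition~\ref{prop:many} shows that the answer really is complicated: the number of linear pieces grows faster than any power of $1/\varepsilon$.

Theorem~\ref{thm:main} does yield explicit sharp bounds. Put
\[
\beta_2:=\frac58,\qquad \beta_3:=\frac37,\qquad \beta_r:=\frac{3r-4}{2r(r-1)}\quad(r\ge4).
\]

\begin{theorem}\label{thm:gap}
Let $r\ge2$, and let $\bG$ be an $n$-vertex Gallai template with $\delta(G_1)>(1-\frac1r)n$, $\delta(G_2)>\frac n{r+1}$ and $\delta(G_2)\geq\delta(G_3)>0$. Then
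\[
\delta(G_2)+\delta(G_3)\le\beta_rn\qquad\text{and}\qquad\delta(G_1)+2\delta(G_3)\le n .
\]
Both bounds are asymptotically best possible for every $r$.
\end{theorem}

\noindent Since $\beta_r<\frac2{r+1}$, this contains Theorem~\ref{thm:FMR} for $r\geq2$, and our proof does not use that theorem. The optimal constant in~\cite[Question 3.2]{FMR} is $\varepsilon(r)=1-\frac{r+1}2\beta_r$, which equals $\frac1{16}$ for $r=2$, $\frac17$ for $r=3$ and $\frac{r^2-3r+4}{4r(r-1)}$ for $r\ge4$. Sharpness follows from Theorem~\ref{thm:main}(i) and the next blueprints.

\begin{construction}\label{con:sharp}
Let $0<\varepsilon<1$. The weights below are to be divided by their sum. A \emph{lone loop} is a vertex whose only neighbour in $F$ is itself.
\begin{itemize}
\item For $r=2$, take a lone loop of weight $3+\varepsilon$ and an isolated vertex of weight $5$ that is linked to itself with label $(3,5)$. The triple $(\delta_1(\bB),\delta_2(\bB),\delta_3(\bB))$ is $\frac1{8+\varepsilon}(4+\varepsilon,3,2)$.
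\item For $r=3$, take two lone loops of weight $2$ and a triangle with vertices of weight $1$. The triple is $\frac17(5,2,1)$.
\item For $r\ge4$, take $r-1$ lone loops of weight $2r-3+\varepsilon$ and a triangle with vertices of weight $r-1$. The triple is $\frac1N(N-2r+2,\,2r-3+\varepsilon,\,r-1)$, where $N=(r-1)(2r+\varepsilon)$.
\end{itemize}
In each case $\delta_1(\bB)>1-\frac1r$, $\delta_2(\bB)>\frac1{r+1}$ and $\delta_1(\bB)+2\delta_3(\bB)=1$, while $\delta_2(\bB)+\delta_3(\bB)\to\beta_r$ as $\varepsilon\to0$.
\end{construction}

When $r\ge3$ and $\delta_3$ is not too small, we can also write the forcing triples down in closed form.

\begin{corollary}\label{cor:closed}
Let $r\ge3$, and let $\delta_1\ge\delta_2\ge\delta_3\geq0$ satisfy $\delta_1\ge1-\frac1r$, $\delta_2\ge\frac1{r+1}$ and $\delta_1+3\delta_3\ge1$. Then $(\delta_1,\delta_2,\delta_3)$ fails to be forcing if and only if
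\[
\delta_1<\frac{2r-1}{2r+1},\qquad\delta_2<\frac2{2r+1},\qquad\delta_1+2\delta_3<1\qquad\text{and}\qquad(r-1)\delta_2+3\delta_3<1.
\]
\end{corollary}

Our last result concerns the templates that nearly attain the bound in Theorem~\ref{thm:FMR}. Here the identity counts as an involution.

\begin{theorem}\label{thm:stab}
Let $\bG$ be an $n$-vertex Gallai template with $\delta(G_2)>\frac23(n-\delta(G_1))$ and $\delta(G_3)>\frac12(n-\delta(G_1))$. Then there are a vertex partition $V_1\sqcup\dots\sqcup V_t$ and commuting involutions $\sigma_2,\sigma_3$ of $[t]$ such that, for every $p\in[t]$:
\begin{enumerate}[(i)]
\item $\delta(G_2)\le|V_p|\le n-\delta(G_1)$;
\item for $j=2,3$, every edge of $G_j$ with one end in $V_p$ has its other end in $V_{\sigma_j(p)}$;
\item no edge of $G_1$ joins $V_p$ to $V_{\sigma_2\sigma_3(p)}$.
\end{enumerate}
\end{theorem}

\noindent Two commuting involutions have five kinds of orbit: one of size $1$, three of size $2$ and one of size $4$. These are the five building blocks in~\cite[Figure 1]{FMR}. It was suggested in~\cite[Section 3]{FMR} that near-extremal templates are always assembled from these blocks. We confirm this for $r\ge3$ in Corollary~\ref{cor:stab} and refute it for $r=2$ in Remark~\ref{rem:unstable}.

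The proofs occupy Section~\ref{sec:proofs}, and Section~\ref{sec:conc} contains further remarks and open questions.

\subsection{Notation}
We write $[t]:=\{1,\dots,t\}$ and identify a graph with its edge set. The graphs in a template have no loops, but auxiliary weighted graphs may have them. A vertex with a loop is its own neighbour, counted once. For vertex weights $w$ we put $w(S):=\sum_{v\in S}w(v)$. An \emph{arc} of a cycle is a non-empty proper subset of its vertices that are consecutive on the cycle.

\section{Forcing triples and blueprints}\label{sec:proofs}
\subsection{Proof strategy}
It is convenient to allow weights and loops.

\begin{definition}[Patterns]
A \emph{pattern} $\bP=(P_1,P_2,P_3)$ is a triple of graphs, with loops allowed, on a finite set $V$ with positive weights $w$ of total $1$, such that no $x,y,z\in V$, distinct or not, have $xy\in P_1$, $yz\in P_2$ and $zx\in P_3$. We write $N_j(x)$ for the neighbourhood of $x$ in $P_j$, and put $N_j(S):=\bigcup_{x\in S}N_j(x)$ and $\delta_j(\bP):=\min_xw(N_j(x))$.

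A pattern is \emph{reduced} if no two vertices have the same neighbourhoods in all three colours, and adding any new edge or loop to any $P_j$ creates a forbidden triple.
\end{definition}

A Gallai template with uniform weights is a pattern. Add edges and loops for as long as it remains one. Then merge vertices that have the same three neighbourhoods, adding their weights. We obtain a reduced pattern $\bP$ with $\delta_j(\bP)\ge\delta(G_j)/n$, and $\bG$ is contained in the corresponding blow-up of $\bP$.

Given reals $a,b,c$ with $b>0$, call a pattern or blueprint \emph{good} if its three parameters satisfy
\[
\delta_1\ge1-c,\qquad\delta_2\ge a,\qquad\delta_3\ge b,
\]
and put
\[
\gamma:=c-a,\qquad\eta:=b-\gamma=a+b-c .
\]
When a template is given, we take $a=\delta(G_2)/n$, $b=\delta(G_3)/n$ and $c=1-\delta(G_1)/n$. If $yz\in P_3$ then $N_2(y)\cap N_1(z)=\emptyset$, so $\gamma\ge0$ whenever a good pattern exists. The core of the paper is the following statement.

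\begin{proposition}\label{prop:structure}
Suppose $b>\frac32\gamma$, and let $\bP$ be a good reduced pattern. Then there is a good blueprint. It can be chosen to have a link, unless every vertex of $\bP$ has exactly one neighbour in colour $3$.
\end{proposition}

To prove it, we show that the three colours commute as relations, and deduce that every vertex has at most two neighbours in colour $3$. This splits $V$ into single vertices and cycles, which become the vertices of the blueprint. In the remaining range $b\le\frac32\gamma$ no structural information is needed, because we can write down a good blueprint directly. The other results then reduce to questions about weighted graphs of small degree.

Some of the ingredients are borrowed. Passing to a maximal object and merging twins is standard in the study of dense triangle-free graphs; see~\cite{BT,LSSX}. The count in Lemma~\ref{lem:commute}(i) is used repeatedly in~\cite{FMR}. Cyclic interval constructions, their disjoint unions with trivial components, and examples built from a weighted graph and a matching all appear in the tripartite setting in~\cite{CHSSS}. The structure we find is analogous to that of critical sumsets, as described by Kemperman~\cite{Kemperman} and DeVos~\cite{DeVos}. No result from these papers is assumed.

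\subsection{Proof of Proposition~\ref{prop:structure}}
Throughout this subsection, $\bP$ is a good reduced pattern and $b>\frac32\gamma$. Thus $\eta>0$ and $\gamma<2\eta$.

\begin{lemma}\label{lem:commute}
Let $\{i,j,k\}=\{1,2,3\}$ and $x,y\in V$.
\begin{enumerate}[(i)]
\item If $xy\notin P_k$, then $w(N_i(x)\cap N_j(y))\ge\eta$.
\item $N_j(N_i(x))=V\setminus N_k(x)$. In particular, $N_j(N_i(S))=N_i(N_j(S))$ for all $S\subseteq V$.
\item If $x\ne y$, then $w(N_i(x)\setminus N_i(y))\ge\eta$.
\end{enumerate}
\end{lemma}
\begin{proof}
If $z\in N_j(x)\cap N_i(y)$, then $N_k(z)$ misses both $N_i(x)$ and $N_j(y)$. Hence
\[
w(N_i(x)\cap N_j(y))\ge\delta_1(\bP)+\delta_2(\bP)+\delta_3(\bP)-1\ge\eta .
\]
The same holds with $i$ and $j$ exchanged. So if either of $N_j(x)\cap N_i(y)$ and $N_i(x)\cap N_j(y)$ is non-empty, then both have weight at least $\eta$. If $xy\notin P_k$, one of them is non-empty, since $xy$ cannot be added to $P_k$. This proves (i). If $xy\in P_k$, both are empty, and (ii) follows.

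For (iii), suppose $z\in N_k(x)\setminus N_k(y)$. By (i), the set $N_i(y)\cap N_j(z)$ has weight at least $\eta$, and it misses $N_i(x)$ because $xz\in P_k$. Thus if $N_k(x)\setminus N_k(y)$ is non-empty, then $w(N_i(y)\setminus N_i(x))\ge\eta$ for both colours $i\ne k$. As $\bP$ is reduced, at least one of the six differences between the neighbourhoods of $x$ and $y$ is non-empty. Three rounds of this implication give the bound for all six.
\end{proof}

Let $y\in N_3(z)$ and $\{i,j\}=\{1,2\}$. By Lemma~\ref{lem:commute}(ii), the set $N_i(N_3(z))$ is the complement of $N_j(z)$, and it contains $N_i(y)$. Therefore
\begin{equation}\label{eq:room}
w\bigl(N_i(N_3(z))\setminus N_i(y)\bigr)\le1-\delta_1(\bP)-\delta_2(\bP)\le\gamma<2\eta .
\end{equation}

\begin{lemma}\label{lem:degtwo}
Every vertex has one or two neighbours in colour $3$. If $N_3(z)=\{y,y'\}$ with $y\ne y'$, then $N_2(y')\setminus N_2(y)$ consists of exactly one vertex.
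\end{lemma}
\begin{proof}
Every vertex has a neighbour in colour $3$, since $b>0$. Suppose $y_1,y_2,y_3\in N_3(z)$ are distinct. The sets $N_2(y_2)\setminus N_2(y_1)$ and $N_2(y_3)\setminus N_2(y_1)$ have weight at least $\eta$, so by~\eqref{eq:room} they share a vertex $x$. As $xy_1\notin P_2$, the set $N_3(x)\cap N_1(y_1)$ has weight at least $\eta$. As $xy_2,xy_3\in P_2$, it misses $N_1(y_2)$ and $N_1(y_3)$. Thus
\[
w\bigl(N_1(y_1)\setminus(N_1(y_2)\cup N_1(y_3))\bigr)\ge\eta,
\]
and the same is true with $y_1$ and $y_2$ exchanged. These are two disjoint subsets of $N_1(N_3(z))\setminus N_1(y_3)$, which contradicts~\eqref{eq:room}.

Next we show that every vertex $y$ has weight at least $\eta$. Choose $z\in N_3(y)$. If $N_3(z)=\{y\}$, then $w(y)\ge b\ge\eta$. Otherwise $N_3(z)=\{y,y'\}$, and we choose $x\in N_2(y)\setminus N_2(y')$. Then $N_2(x)\cap N_3(z)=\{y\}$, so $xz\notin P_1$, and $w(y)\ge\eta$ by Lemma~\ref{lem:commute}(i).

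Finally, if $N_3(z)=\{y,y'\}$, then $N_2(y')\setminus N_2(y)$ is non-empty by Lemma~\ref{lem:commute}(iii). It has weight less than $2\eta$ by~\eqref{eq:room}, so it is a single vertex.
\end{proof}

Let $R$ be the graph on $V$ whose edges are the two-element sets of the form $N_3(z)$. By Lemma~\ref{lem:commute}(iii), no colour $3$ neighbourhood is contained in another. In particular, if $N_3(z)=\{y\}$ then $N_3(y)=\{z\}$. So a vertex with one neighbour in colour $3$ is isolated in $R$, and a vertex with two has degree exactly two in $R$. The components of $R$, which we call \emph{blocks}, are therefore single vertices and cycles. The map $z\mapsto N_3(z)$ is a bijection from $V$ onto the set of one-vertex blocks and edges of $R$.

For $S\subseteq V$, let $\alpha(S)$ be the number of components of $R[S]$ that are not whole blocks. Each such component is an arc of a cycle, and it meets one more edge of $R$ than it has vertices. Counting the $z$ for which $N_3(z)$ meets $S$ gives
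\begin{equation}\label{eq:count}
|N_3(S)|=|S|+\alpha(S).
\end{equation}
Moreover, $\overline S:=N_3(N_3(S))$ is the union of $S$ and its neighbourhood in $R$. By Lemma~\ref{lem:commute}(ii),
\begin{equation}\label{eq:closure}
\overline{N_2(x)}=N_2\bigl(\overline{\{x\}}\bigr)\qquad\text{for all }x\in V.
\end{equation}
In particular, if $\{x\}$ is a block, then $N_2(x)$ is a union of blocks. We now treat the cycles.

\begin{lemma}\label{lem:arcs}
For every cycle $X$ of $R$ there are a union of blocks $D(X)$, a cycle $X^*$ of $R$ disjoint from $D(X)$, and an integer $i(X)$ with $1\le i(X)\le|X^*|-2$, such that for all $x\in X$,
\[
N_2(x)=D(X)\cup I(x),\quad\text{where $I(x)$ is an arc of $X^*$ with $i(X)$ vertices.}
\]
If $x,x^+$ are consecutive on $X$, then $I(x)\cup I(x^+)$ is an arc with $i(X)+1$ vertices.
\end{lemma}
\begin{proof}
Let $x$ lie on a cycle. By~\eqref{eq:closure} and Lemma~\ref{lem:commute}(iii), $\overline{N_2(x)}$ is strictly larger than $N_2(x)$, so $\alpha(N_2(x))\ge1$. Write $N_3(x)=\{x',x''\}$, and note that $x'$ also lies on a cycle. By~\eqref{eq:count} and Lemmas~\ref{lem:commute}(ii) and~\ref{lem:degtwo},
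\[
|N_2(x)|+\alpha(N_2(x))=|N_3(N_2(x))|=|N_2(x')\cup N_2(x'')|=|N_2(x')|+1 .
\]
Adding the same identity with $x$ and $x'$ exchanged gives $\alpha(N_2(x))+\alpha(N_2(x'))=2$. Hence $\alpha(N_2(x))=1$. That is, $N_2(x)$ consists of some whole blocks and a single arc $I(x)$ of a further cycle $Y(x)$.

This arc omits at least two vertices of $Y(x)$. Indeed, for $y\in Y(x)\setminus I(x)$, Lemma~\ref{lem:commute}(i) gives a vertex $z\in N_1(x)\cap N_3(y)$. Then $N_3(z)$ is an edge of $R$ that contains $y$ and misses $N_2(x)$.

Now let $xx^+\in R$. By Lemma~\ref{lem:degtwo}, $N_2(x^+)$ is obtained from $N_2(x)$ by adding one vertex $u$ and removing one vertex $u'$. By~\eqref{eq:closure}, $u$ lies on $Y(x)$ next to an end of $I(x)$. The set $N_2(x^+)\cap Y(x)$ contains $u$ and is contained in $I(x)\cup\{u\}\ne Y(x)$. Hence $Y(x^+)=Y(x)$, and by symmetry $u'$ lies on this cycle too. So $N_2(x)$ and $N_2(x^+)$ agree outside $Y(x)$, their arcs have equal size, and $I(x)\cup I(x^+)=I(x)\cup\{u\}$. The lemma follows by moving around $X$.
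\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:structure}]
Call two blocks $X,Y$, possibly equal, \emph{mixed} if $P_2$ contains some but not all of the pairs $xy$ with $x\in X$ and $y\in Y$. We have shown that this happens exactly when $X$ is a cycle and $Y=X^*$. Being mixed is a symmetric relation, so $X^{**}=X$.

The arcs $I(x)$, $x\in X$, are distinct by Lemma~\ref{lem:commute}(iii), so $|X|\le|X^*|$. By symmetry $|X|=|X^*|=:m$. Thus every arc of $X^*$ with $i:=i(X)$ vertices occurs exactly once as an $I(x)$. Counting the pairs $(x,y)\in X\times X^*$ with $xy\in P_2$ in two ways gives $i(X^*)=i$.

Define a blueprint whose vertices are the blocks, with their total weights. Join $X$ and $Y$ in $F$ if $P_2$ contains all pairs between them, and make each mixed pair $XX^*$ a link with label $(i,m)$. There is a link unless all blocks are single vertices. It remains to check that this blueprint is good.

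If $X=\{x\}$, then $N_3(z)=\{x\}$ for some $z$. Hence $w(X)\ge b$, and $N_2(x)=V\setminus N_1(z)$ gives $a\le d(X)\le c$.

If $X$ is a cycle, then $d(X)=w(D(X))$. Averaging $w(N_2(x))\ge a$ over $x\in X$ gives
\[
d(X)+\tfrac imw(X^*)\ge a.
\]
Each of the $m$ edges $xx^+$ of $X$ equals $N_3(z)$ for some $z$, and so has weight at least $b$. Averaging gives $\frac2mw(X)\ge b$. For the same $z$ we have $N_2(x)\cup N_2(x^+)=V\setminus N_1(z)$. These $m$ sets have weight at most $c$, and they are distinct by Lemma~\ref{lem:commute}(iii). So every arc of $X^*$ with $i+1$ vertices occurs exactly once as an $I(x)\cup I(x^+)$, and averaging gives
\[
d(X)+\tfrac{i+1}mw(X^*)\le c. \qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
We first turn blueprints into patterns.

\begin{construction}\label{con:realise}
Let $\bB$ be a blueprint. Replace each vertex $p$ by a set $U_p$, over which $w(p)$ is spread evenly. If $p$ is in no link, $U_p$ is a single vertex with a loop in colour $3$. If $p$ is in a link with label $(i,m)$, $U_p$ is a copy of $\Z_m$. Whenever $pq$ is not a link (the case $p=q$ included), give all pairs and loops between $U_p$ and $U_q$ colour $2$ if $pq\in F$, and colour $1$ otherwise. For a link $pq$ with label $(i,m)$, proceed as follows.

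If $p\ne q$, then for $x,x'\in U_p$ and $y,y'\in U_q$ let
\begin{align*}
xy\in P_1&\iff x+y\notin\{0,\dots,i\},& xx'\in P_3&\iff x+x'\in\{0,1\},\\
xy\in P_2&\iff y-x\in\{0,\dots,i-1\},& yy'\in P_3&\iff y+y'\in\{i-1,i\}.
\end{align*}

If $p=q$, put $(\ell_1,\ell_2,\ell_3):=(m-i-1,i,2)$. These numbers sum to $m+1$, so either $m$ or one of them is odd. Hence for some colour $k$ there is an interval $I_k=-I_k$ in $\Z_m$ of size $\ell_k$. Let $j,l$ be the other two colours. Take any interval $I_j$ of size $\ell_j$, and put $I_l:=\Z_m\setminus(I_k+I_j)$, which has size $\ell_l$. For $x,y\in U_p$, give $xy$ colour $k$ if $x-y\in I_k$, colour $j$ if $x+y\in I_j$, and colour $l$ if $x+y\in I_l$.
\end{construction}

\begin{proof}[Proof of Theorem~\ref{thm:main}(i)]
In Construction~\ref{con:realise}, the colour $j$ neighbourhood of each vertex of $U_p$ has weight $d_j(p)$. We check that there is no forbidden triple. Its colour $3$ edge would lie inside some $U_p$, with the third vertex in some $U_q$. If $pq$ is not a link, then only one of the colours $1$ and $2$ appears between $U_p$ and $U_q$. So $pq$ is a link.

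Suppose $p\ne q$, and use the notation of the construction. If $xx'\in P_3$ and $x'y\in P_2$, then $x+y=(x+x')+(y-x')\in\{0,\dots,i\}$. If $yy'\in P_3$ and $xy'\in P_2$, then $x+y=(y+y')-(y'-x)\in\{0,\dots,i\}$. In both cases $xy\notin P_1$. If $p=q$, then $x-y\in I_k$ and $y+z\in I_j$ imply $x+z\notin I_l$.

Thus we have a pattern. Replace each of its vertices $v$ by $w(v)n+O(1)$ copies, $n$ in total, and delete loops. The result is the required template.
\end{proof}

We also need a simple consequence of having a link.

\begin{lemma}\label{lem:link}
If a good blueprint has a link, then $b\le2\gamma$. If moreover $a>\frac23c$, then $2b\le c$ and $a+b\le\frac54c$.
\end{lemma}
\begin{proof}
Let $pq$ be a link with label $(i,m)$, and put $\lambda:=w(q)/m$. Then
\[
2\lambda\ge b,\qquad d(p)+i\lambda\ge a,\qquad d(p)+(i+1)\lambda\le c,
\]
so $\gamma\ge\lambda\ge b/2$. Now let $a>\frac23c$. Every vertex has weight at least $b$, so if $d(p)>0$ then $c\ge b+2\lambda\ge2b$. If $d(p)=0$, then $\frac i{i+1}\ge\frac ac>\frac23$, so $i\ge3$ and $c\ge4\lambda\ge2b$. Finally, $a+b=c-\gamma+b\le c+\frac b2\le\frac54c$.
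\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii)]
We have $0<b\le a\le c$ and $a\le1-c$. We seek a good blueprint, without links if $c\le\frac13$.

The blueprint consisting of $t$ lone loops of equal weight has the triple $(1-\frac1t,\frac1t,\frac1t)$. It is good if $ta\le1\le tc$. In particular, $t=2$ works when $c\ge\frac12$. So assume $c<\frac12$, put $r:=\lfloor1/c\rfloor\ge2$, and assume that neither $t=r$ nor $t=r+1$ works. Then
\begin{equation}\label{eq:window}
rc<1<(r+1)a,\qquad\text{and hence}\qquad a>r\gamma .
\end{equation}
Note that $r\geq3$ exactly when $c\le\frac13$.

If $r=2$ and $b>\frac32\gamma$, apply Proposition~\ref{prop:structure}. If $r\ge3$ and $b>2\gamma$, do the same; the resulting blueprint has no link by Lemma~\ref{lem:link}. Three cases remain, and $\gamma>0$ in each of them.

\medskip\noindent\textbf{Case 1: $r=2$ and $b\le\frac32\gamma$.} Put $k:=\lceil c/\gamma\rceil$ and $\lambda:=c/k$. By~\eqref{eq:window} we have $k\ge4$, so $\frac34\gamma<\lambda\le\gamma$. Let $m:=\lceil(1-c)/\lambda\rceil$. Since $1-c>c$, we have $m\ge k+1$. Also $s:=1-m\lambda$ lies in $(c-\lambda,c]\subseteq[a,c]$. Take a lone loop of weight $s$, and an isolated vertex of weight $m\lambda$ linked to itself with label $(k-1,m)$. Their triples are $(1-s,s,s)$ and $(1-c,c-\lambda,2\lambda)$, so this blueprint is good.

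\medskip\noindent\textbf{Case 2: $r\ge3$, $b\le2\gamma$ and $a\ge4\gamma$.} Put $i:=\lfloor a/(2\gamma)\rfloor\ge2$, so that $a<(2i+2)\gamma\le3i\gamma$. The interval $[i/c,i/a]$ has length $\frac{i\gamma}{ac}>\frac1{3c}>1$, so it contains an integer $m$, and $m>i$. Let $F$ be the graph on $\Z_m$ with $xy\in F$ whenever $x+y\in[i]$, and give it uniform weights. Every neighbourhood has weight $i/m\in[a,c]$, and every vertex has weight $1/m\ge a/i\ge2\gamma\ge b$.

\medskip\noindent\textbf{Case 3: $r\ge3$, $b\le2\gamma$ and $a<4\gamma$.} By~\eqref{eq:window} we have $r=3$ and $a<4\gamma<c$. Take a triangle with vertices of weight $2\gamma$, and two lone loops of weight $s:=\frac12-3\gamma$. This is good, because $4\gamma\in[a,c]$ and
\[
a<\tfrac32c-3\gamma<s<2a-3\gamma<c. \qedhere
\]
\end{proof}

For the last assertion of Theorem~\ref{thm:main}, suppose a Gallai template has $\delta(G_j)>\delta_jn$ for all $j$. Since $\delta_1\ge\delta_2\ge\delta_3$, these inequalities survive when we sort the colours by minimum degree, and then (ii) applies. The converse follows from (i).

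\subsection{Proof of Theorem~\ref{thm:gap} and Corollary~\ref{cor:closed}}
The hypotheses of Theorem~\ref{thm:gap} say that $rc<1<(r+1)a$. In particular $a>\frac23c$ and $\gamma<\frac c3$. We must show that $a+b\le\beta_r$ and $2b\le c$. We use the inequalities $\beta_r\ge\frac5{4r}$ for $r\ge2$ and $\beta_r\ge\frac4{3r}$ for $r\ge4$.

Theorem~\ref{thm:main} provides a good blueprint. If it has a link, we are done by Lemma~\ref{lem:link}. If $b\le\gamma$, then $a+b\le c<\frac1r$ and $b<\frac c3$, and we are done again. So assume that $b>\gamma$ and that there is no link. We then have a weighted graph $F$ with
\[
w(v)\ge b\quad\text{and}\quad a\le w(N(v))\le c\qquad\text{for every vertex }v,
\]
where $N(v)$ denotes the neighbourhood in $F$. Merge vertices with equal neighbourhoods. Since $a+b>c$, no neighbourhood is now contained in another.

Call $f\colon V(F)\to[0,\infty)$ a \emph{unit weighting} if $f(N(v))=1$ for all $v$, and write $|f|:=f(V(F))$. For such an $f$,
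\[
1=\sum_vw(v)f(N(v))=\sum_uf(u)w(N(u)),
\]
and therefore
\begin{equation}\label{eq:unit}
r<\frac1c\le|f|\le\frac1a<r+1 .
\end{equation}
The following two lemmas complete the proof of Theorem~\ref{thm:gap}.

\begin{lemma}\label{lem:two}
If every neighbourhood in $F$ has at most two elements, then
\begin{equation}\label{eq:four}
a\le\frac2{2r+1}\le c,\qquad2b\le c,\qquad(r-1)a+3b\le1 ,
\end{equation}
and $a+b\le\beta_r$.
\end{lemma}
\begin{proof}
If $N(u)=\{v\}$, then $N(v)=\{u\}$, as no neighbourhood is contained in another. So adjacent vertices have the same number of neighbours, and $f(u):=1/|N(u)|$ is a unit weighting. Let $t_1$ and $t_2$ count the vertices with one and two neighbours respectively. By~\eqref{eq:unit}, $|f|=t_1+\frac{t_2}2$ equals $r+\frac12$, and the first part of~\eqref{eq:four} follows. Thus $t_2$ is odd. A vertex with two neighbours exists, so $2b\le c$. Its neighbours are also counted by $t_2$, so $t_2\ge3$.

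Each vertex counted by $t_1$ forms a whole neighbourhood, so it has weight at least $a$. If $b\ge\frac a2$, then $1\ge t_1a+t_2b\ge(r-1)a+3b$. If $b<\frac a2$, then $1\ge(r+\frac12)a\ge(r-1)a+3b$. This proves~\eqref{eq:four}.

For $r\le3$ we deduce $3(a+b)\le1+(4-r)a\le\frac9{2r+1}$, so $a+b\le\frac3{2r+1}\le\beta_r$. For $r\ge4$ we use $b\le\frac c2<\frac1{2r}$ to get $(r-1)(a+b)\le1+(r-4)b\le\frac{3r-4}{2r}$.
\end{proof}

\begin{lemma}\label{lem:three}
If some neighbourhood in $F$ has at least three elements, then $3b\le c$ and $a+b\le\beta_r$.
\end{lemma}
\begin{proof}
Clearly $3b\le c$. So $a+b\le\frac43c<\frac4{3r}$, which suffices for $r\ge4$. Let $r\in\{2,3\}$, and suppose $a+b>\beta_r$. Then $b>\beta_r-\frac1r>\frac c4$, so every neighbourhood has at most three elements.

\begin{claim}\label{cl:small}
$F$ has at most $3r-1$ vertices.
\end{claim}
\begin{proof}
For both values of $r$ we have
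\[
a+(3r-2)b>\beta_r+(3r-3)\left(\beta_r-\tfrac1r\right)=1.
\]
So each neighbourhood omits at most $3r-3$ vertices, and it suffices to find one with at most two elements. If there is none, then $F$ has at most $3r$ vertices and $f\equiv\frac13$ is a unit weighting. This contradicts~\eqref{eq:unit}.
\end{proof}

Call a vertex \emph{light} if it lies in a three-element neighbourhood. There are at least three light vertices, and each has weight at most $c-2b$. Let $Q$ be the graph on $V(F)$ whose edges are the two-element neighbourhoods. Let $\ell(u)$ be the distance in $Q$ from $u$ to the set of light vertices.

\begin{claim}\label{cl:parity}
No edge $uv$ of $Q$ has $\ell(u)=\ell(v)<\infty$.
\end{claim}
\begin{proof}
Suppose $\ell(u)=\ell(v)=j$. If $j\ge1$, then $F$ has at least $3+(j-1)+2$ vertices. So $j\le3r-5$ by Claim~\ref{cl:small}. There is a walk with $2j+1$ edges in $Q$ whose ends are light. The alternating sum of the weights of its edges is the sum of the weights of its ends. Hence $(j+1)a-jc\le2(c-2b)$, that is,
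\[
(j+1)a+4b\le(j+2)c .
\]
As $a\le c$, this inequality remains true when $j$ is increased. For $r=2$, taking $j=3$ gives $a+b\le\frac54c<\frac58$. For $r=3$, take $j=4$ and add $b\le\frac c3$ to obtain $a+b\le\frac{19}{15}c<\frac{19}{45}<\frac37$. Both are contradictions.
\end{proof}

Put $f(u):=\frac13$ if $\ell(u)$ is even and $f(u):=\frac23$ if $\ell(u)$ is odd. If $\ell(u)=\infty$, put $f(u):=\frac12$ when $u$ lies on an edge of $Q$, and $f(u):=1$ otherwise. A vertex forming a one-element neighbourhood lies in no other neighbourhood. Together with Claim~\ref{cl:parity}, this shows that $f$ is a unit weighting.

If $r=3$, then $|f|$ is a multiple of $\frac16$, so~\eqref{eq:unit} gives $|f|\ge\frac{19}6$ and $a\le\frac6{19}$. As $b\le\frac c3<\frac19$, we get $a+b<\frac{73}{171}<\frac37$.

If $r=2$, then at most two vertices are not light. A vertex with value $\frac12$ has a neighbour in $Q$ with the same value, so there are zero or two such vertices. Hence $|f|$ is a multiple of $\frac13$, and~\eqref{eq:unit} gives $a\le\frac37$. As $b<\frac16$, we get $a+b<\frac{25}{42}<\frac58$. In both cases we have a contradiction.
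\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:closed}]
If the triple is not forcing, there is a Gallai template, with its colours sorted by minimum degree, for which $c<1-\delta_1$, $a>\delta_2$ and $b>\delta_3$. Then $rc<1<(r+1)a$ and $b>\frac c3>\gamma$. Since $c<\frac13$, Theorem~\ref{thm:main} gives a good blueprint without links. Its neighbourhoods have at most two elements, because $3b>c$. The four inequalities now follow from~\eqref{eq:four}.

Conversely, given the four inequalities, choose $c<1-\delta_1$, $a>\delta_2$ and $b>\delta_3$ with $a\ge b$ so that~\eqref{eq:four} holds. Take a triangle with vertices of weight $\lambda\in[\max(b,\frac a2),\frac c2]$, and $r-1$ lone loops of weight $s\in[a,c]$. By~\eqref{eq:four}, we can choose $\lambda$ and $s$ with $3\lambda+(r-1)s=1$. This is a good blueprint.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:stab}}
\begin{proof}
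We have $a>\frac23c$ and $b>\frac c2>\frac32\gamma$. Let $\bP$ be a reduced pattern obtained from $\bG$. By Lemma~\ref{lem:link}, no good blueprint has a link. So by Proposition~\ref{prop:structure}, every vertex $x$ of $\bP$ has a unique neighbour $\sigma_3(x)$ in colour $3$. In particular, $w(x)\ge b>\frac c2$ for all $x$.

The set $N_2(x)$ misses $N_1(\sigma_3(x))$, so its weight lies in $[a,c]$. It is therefore a single vertex $\sigma_2(x)$. The maps $\sigma_2$ and $\sigma_3$ are involutions, since $P_2$ and $P_3$ are undirected, and so all vertex weights lie in $[a,c]$. By Lemma~\ref{lem:commute}(ii), the two maps commute and $\sigma_2\sigma_3(x)\notin N_1(x)$. Take as parts the sets of vertices of $\bG$ that were merged to form the vertices of $\bP$.
\end{proof}

\begin{corollary}\label{cor:stab}
Let $r\ge3$, and let $\varepsilon>0$ be sufficiently small in terms of $r$. Suppose an $n$-vertex Gallai template has $\delta(G_1)>(1-\frac1r)n$, $\delta(G_2)\ge\delta(G_3)>0$ and $\delta(G_2)+\delta(G_3)\ge(\frac2{r+1}-\varepsilon)n$. Then the conclusion of Theorem~\ref{thm:stab} holds with $t=r+1$, and each part has size within $r\varepsilon n$ of $\frac n{r+1}$.
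\end{corollary}
\begin{proof}
As $\beta_r<\frac2{r+1}-\varepsilon$, Theorem~\ref{thm:gap} gives $a\le\frac1{r+1}$. Hence $a\ge b\ge\frac1{r+1}-\varepsilon>\frac2{3r}>\frac23c$, and Theorem~\ref{thm:stab} applies. Each part has size at least $(\frac1{r+1}-\varepsilon)n>\frac n{r+2}$ and less than $\frac nr$. So there are exactly $r+1$ parts, and the bound on their sizes follows.
\end{proof}

\begin{remark}\label{rem:unstable}
Corollary~\ref{cor:stab} is false for $r=2$. Take a lone loop of weight $2+\varepsilon$ and an isolated vertex of weight $4$ linked to itself with label $(2,4)$. The triple is $\frac1{6+\varepsilon}(3+\varepsilon,2,2)$. So the corresponding templates have $\delta(G_1)>\frac n2$, while $\delta(G_2)$ and $\delta(G_3)$ are close to $\frac n3$. A proportion of the vertex pairs that is bounded away from zero have about $\frac n6$ common neighbours in $G_3$. In a near-extremal template with three parts as in Theorem~\ref{thm:stab}, every pair has either none or about $\frac n3$. Thus our templates are not even close to that form in edit distance.
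\end{remark}

\section{Concluding remarks}\label{sec:conc}
For small $\delta_3$, rather irregular blueprints appear. For example, take three looped vertices of weight $3$, and join each of them to two vertices of weight $5$. Match these two vertices to two adjacent looped vertices of weight $4$. This blueprint has the triple $(\frac{14}{27},\frac{13}{27},\frac19)$, and is the symmetric form of the example in~\cite[Figure 1]{CHSSS}. The next proposition shows that such complications cannot be avoided.

Let $\mathcal A_\varepsilon$ be the set of triples $x_1\ge x_2\ge x_3\ge\varepsilon$ such that some blueprint has $\delta_j(\bB)\ge x_j$ for all $j$. Let $\pi(q)$ be the number of primes up to $q$.

\begin{proposition}\label{prop:many}
For rational $\varepsilon>0$, the set $\mathcal A_\varepsilon$ is a finite union of rational polytopes. If $2q^2\le1/\varepsilon$, then it is not a union of fewer than $2^{\pi(q)}-\pi(q)-1$ convex sets.
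\end{proposition}
\begin{proof}
There are finitely many choices for $F$, the links and their labels. For each choice, the conditions on $w$ and $(x_1,x_2,x_3)$ are linear. This proves the first statement.

If $x_1+x_2=1$, then the blueprint has no link and $d(p)=x_2$ for all $p$. The double count behind~\eqref{eq:unit} shows that $F$ determines this common value. So $x_2$ takes finitely many values on this section of $\mathcal A_\varepsilon$, and a convex subset of $\mathcal A_\varepsilon$ accounts for at most one of them.

Given a set $S$ of at least two primes up to $q$, put $Z:=\sum_{p\in S}(1+\frac1p)\le2q$. Let $F$ be the disjoint union of the cliques $K_{p+1}$, $p\in S$, and give the vertices of $K_{p+1}$ weight $\frac1{pZ}\ge\varepsilon$. This shows that $(1-\frac1Z,\frac1Z,\varepsilon)\in\mathcal A_\varepsilon$. Different sets $S$ give different values of $Z$, since the denominator of $Z$ is $\prod_{p\in S}p$.
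\end{proof}

Links cannot be removed from Theorem~\ref{thm:main}. Indeed, the first blueprint in Construction~\ref{con:sharp} has $3b>c$ and $a+b$ close to $\frac58$, whereas the proof of Lemma~\ref{lem:two} bounds $a+b$ by $\frac35$ for link-free blueprints in this range. We do not know whether more than one link is ever needed.

\begin{question}
Does Theorem~\ref{thm:main}(ii) remain true if the only blueprints with a link that we allow are the two-vertex ones from Case~1 of its proof?
\end{question}

Finally, Lemma~\ref{lem:commute} relies on the three graphs being undirected and sharing one vertex set. It has no evident counterpart in the tripartite setting of~\cite{CHSSS}.

\begin{question}
Consider triangle-free tripartite graphs with a prescribed minimum degree, in both directions, between each pair of parts. Can the extremal examples be taken to be blow-ups of graphs whose order is bounded in terms of the smallest relative degree?
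\end{question}

\end{document}
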